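\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm, enumerate, tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\OO}{\overrightarrow{O}}
\newcommand{\PP}{\overrightarrow{P}}

\begin{document}

\title{{\bf Largest planar oriented cliques: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In an oriented clique, any two vertices are joined by a directed path of length one or two, in one direction or the other. Nandy, Sen and Sopena proved that a planar oriented clique has at most 15 vertices, and that all those with exactly 15 vertices share one spanning oriented clique. Their proof combines a theorem on domination in planar graphs with a long case analysis. We give a short, self-contained proof of both statements. It is organized around separating triangles and needs no theorem on domination or on oriented colorings.
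\end{abstract}

\section{Introduction and statement of results}

An \textit{oriented graph} is obtained from a simple graph by giving each edge a direction. A \textit{2-dipath} is a directed path with two arcs. An \textit{oriented coloring} is a proper vertex coloring in which all arcs between any two color classes point the same way. The notion goes back to Courcelle~\cite{courcelle}, and Raspaud and Sopena~\cite{RS} showed that 80 colors suffice for planar graphs.

Following Klostermeyer and MacGillivray~\cite{KM}, we call an oriented graph an \textit{oriented clique}, or \textit{oclique}, if no oriented coloring of it repeats a color. Two vertices can share a color exactly when neither an arc nor a 2-dipath joins them. So the ocliques are the oriented graphs in which every pair of vertices is joined in one of these two ways.

Two examples, both due to Sopena~\cite{sopena97,sopena02}, play a special role. The outerplanar oclique $\OO$ of Figure~\ref{fig O} consists of a \textit{center}, three in-neighbors of the center forming a 2-dipath, and three out-neighbors forming another. The planar oclique $\PP$ consists of a vertex, seven in-neighbors forming a copy of $\OO$, and seven out-neighbors forming a second copy.

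\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth, v/.style={circle,fill,inner sep=1.6pt,outer sep=1pt}]
\node[v] (w) at (0,0) {};
\foreach \i in {1,2,3}{
  \node[v] (a\i) at (-1.8,2-\i) {};
  \node[v] (b\i) at (1.8,2-\i) {};
  \draw[->] (a\i) -- (w);
  \draw[->] (w) -- (b\i);
}
\draw[->] (a1) -- (a2); \draw[->] (a2) -- (a3);
\draw[->] (b1) -- (b2); \draw[->] (b2) -- (b3);
\end{tikzpicture}
\caption{The oclique $\protect\overrightarrow{O}$.}\label{fig O}
\end{figure}

Klostermeyer and MacGillivray~\cite{KM} bounded the order of planar ocliques by 36 and conjectured that none is larger than $\PP$. Sen~\cite{sen} confirmed this, and Nandy, Sen and Sopena~\cite{NSS} also described the extremal graphs.

\begin{theorem}[Nandy, Sen and Sopena]\label{main}
If a planar oclique has at least 15 vertices, then it has exactly 15 vertices and contains $\PP$ as a spanning subgraph.
\end{theorem}

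The proof in~\cite{NSS} relies on two earlier theorems: planar graphs of diameter 2 are, with one exception, dominated by two vertices~\cite{GH}, and outerplanar graphs have oriented 7-colorings~\cite{sopena97}. It then goes through the possible numbers of common neighbors of a dominating pair and the possible positions of the other vertices, leaving several cases to the reader. Bandopadhyay, Sen and Taruni~\cite{BST} extended the upper bound to colored mixed graphs, as conjectured in~\cite{BDS}, but for oriented graphs they refer back to~\cite{NSS}.

Our purpose is to give a short and complete proof of Theorem~\ref{main}. The main idea is to exploit the separating triangles of a triangulation before looking for a dominating pair. A vertex of small degree forces the directions of many arcs, and this rules out separating triangles in a counterexample. Once they are gone, every neighborhood is an induced cycle, and a dominating pair is easy both to find and to analyze. Besides basic facts on planarity, we use only that an outerplanar graph has a vertex of degree at most 2 and that a chordal graph has a simplicial vertex.

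Several ingredients come from earlier work. Triangulating, cutting the plane along the common neighbors of two vertices (Lemma~\ref{regions}), maximizing the number of such neighbors, and treating the in- and out-neighbors of a dominating vertex separately all appear in~\cite{NSS}. Lemma~\ref{seven} extends results on outerplanar graphs from~\cite{KM,NSS,BDS}, and its proof starts from a vertex of degree at most 2, as in~\cite{NSS,BDS}. The partition used in Lemma~\ref{three-four}, with a dominating pair contracted to bound one part, has a counterpart in~\cite{BST}. Seyffarth~\cite{seyffarth} showed that triangulations of diameter 2 have minimum degree at most 4, and those of minimum degree 4 have been classified (see~\cite{QHWF}); we prove directly the little that we need about them.

Section~\ref{sec prelim} contains the terminology and three general lemmas. Theorem~\ref{main} is proved in Section~\ref{sec proof}, and Section~\ref{sec conclusion} closes with a remark and a question.

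\section{Preliminaries}\label{sec prelim}

Undirected terms such as edge, path and degree refer to the underlying graph. We write $N(v)$, $N^+(v)$ and $N^-(v)$ for the sets of neighbors, out-neighbors and in-neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. The \textit{non-neighbors} of $v$ are the vertices outside $N[v]$, and $v$ is \textit{dominating} if it has none. A pair $x,y$ is dominating if $N[x]\cup N[y]$ contains every vertex. Planar graphs are drawn on the sphere, so each cycle has two \textit{sides}. A triangle is \textit{separating} if both sides contain vertices.

Two neighbors of $w$ \textit{agree} on $w$ if both are in-neighbors or both are out-neighbors of $w$. Otherwise they \textit{disagree} on $w$, and we also say that they \textit{see} each other \textit{through} $w$. Adjacent vertices see each other as well. Thus any two vertices of an oclique see each other.

Let $c_1,\dots,c_k$, with $k\ge2$, be some of the common neighbors of two vertices $x,y$ of a plane graph, listed in their order around $x$. The paths $xc_iy$ cut the sphere into open \textit{regions}. We let $R_i$ be the region between $c_i$ and $c_{i+1}$, with indices modulo $k$. If $xy$ is an edge, we start the list just after that edge and cut along it too. The regions are then $R_0,\dots,R_k$, and indices are \textit{not} reduced modulo $k$.

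Two vertices are \textit{close} (with respect to $x,y$) if they are joined by a path of length at most 2 avoiding $x$ and $y$. Vertices other than $x,y$ that see each other are close unless they disagree on $x$ or on $y$.

\begin{lemma}\label{regions}
With this notation, the following hold.
\begin{enumerate}[{\rm (a)}]
\item Among the listed vertices, $c_i$ can be close only to $c_{i\pm1}$ and $c_{i\pm2}$, and a vertex in $R_i$ only to $c_{i-1},c_i,c_{i+1},c_{i+2}$.
\item If $k\ge5$, then no vertex in a region is close to all of $c_1,\dots,c_k$.
\item If $xy$ is an edge or $k\ge6$, then at most three of the $c_i$ are pairwise close. If $xy$ is an edge, three such vertices form a path $c_ic_{i+1}c_{i+2}$, and no other path of length at most 2 avoiding $x,y$ joins its ends.
\item Let $xyz$ be a triangle, and let $F$ be a non-empty set of common neighbors of $x,y$ on one side of it. Then, for some $f\in F$, the triangle $xyf$ separates $F\setminus\{f\}$ from $z$.
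\end{enumerate}
\end{lemma}

\begin{proof}
A path of length at most 2 avoiding $x,y$ can change region only at its middle vertex. This gives (a) and (b). For $k\ge6$, a pairwise close set containing $c_i$ has at most one of $c_{i-2},c_{i+1}$ and at most one of $c_{i-1},c_{i+2}$. If $xy$ is an edge, the triangle $xyc_i$ separates the $c_j$ with $j<i$ from those with $j>i$. This gives the rest of (c). It also gives (d): list $F\cup\{z\}$, and take $f$ next to $z$.
\end{proof}

Let $S$ be a vertex set inducing a connected subgraph of a planar oriented graph $G$. An \textit{$S$-clique} is a set of vertices of $G-S$, each with a neighbor in $S$, any two of which see each other in $G-S$. For instance, in a planar oclique both $N^+(v)$ and $N^-(v)$ are $\{v\}$-cliques. When contracting edges below, we discard loops and keep one edge from each parallel class.

\begin{lemma}\label{seven}
An $S$-clique $K$ has at most 7 vertices. If it has 7, then $G[K]$ contains $\OO$.
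\end{lemma}

\begin{proof}
Suppose $|K|\ge7$, and contract $S$ to a vertex $s$. Since $s$ is adjacent to all of $K$, the graph $G[K]$ is outerplanar, so some $u\in K$ has at most two neighbors in $K$. Choose non-neighbors $r_1,\dots,r_4\in K$ of $u$ such that $u,r_1,\dots,r_4$ appear in this order around $s$.

Each $r_i$ has a neighbor in the connected set $U=N[u]\setminus\{s\}$. Contracting $U$ and applying Lemma~\ref{regions}(a) to the edge from $s$ to $U$ shows that every path of length at most 2 from $r_1$ to $r_4$ avoiding $s$ meets $U$. So $r_1,r_4$ and $u$ have a common neighbor $w\ne s$. The cycle $sr_1wr_4$ separates $u$ from $r_2$ and $r_3$, which therefore see $u$ through $w$.

Now $u,r_1,\dots,r_4$ are five common neighbors of $s$ and $w$. By Lemma~\ref{regions}(b), every other vertex of $K\setminus\{w\}$ sees one of them through $w$. Hence $K\subseteq N[w]$, and $s,w$ have at least six common neighbors. By Lemma~\ref{regions}(c), each of $K\cap N^+(w)$ and $K\cap N^-(w)$ has at most three vertices. Thus $|K|=7$ and $w\in K$. In particular $sw$ is an edge, so Lemma~\ref{regions}(c) shows that both triples form 2-dipaths.
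\end{proof}

\begin{lemma}\label{five}
Let $u$ be a non-neighbor of $x$ in a planar oclique, and let $\alpha\in\{+,-\}$. Then $|N^\alpha(x)\setminus N(u)|\le5$.
\end{lemma}

\begin{proof}
Suppose $r_1,\dots,r_6$ belong to this set, in this order around $x$. Each has a neighbor in $N(u)$. Contracting $N[u]$ and applying Lemma~\ref{regions}(a) shows that, for $i=1,2,3$, the vertices $r_i$ and $r_{i+3}$ see each other through some $w_i\in N(u)$. The cycle $xr_1w_1r_4$ separates $r_2,r_3$ from $r_5,r_6$, so $w_1=w_2=w_3=:w$.

The vertex $u$ lies in one of the six regions cut out by the paths $xr_iw$. It can see the four $r_i$ not on the boundary of this region only through $w$. These four agree on both $x$ and $w$, contrary to Lemma~\ref{regions}(c).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec proof}

If a planar oclique of order at least 15 has a dominating vertex $v$, then Lemma~\ref{seven}, applied to $N^+(v)$ and $N^-(v)$, shows that it has order 15 and contains $\PP$. It remains to find a dominating vertex.

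\begin{lemma}\label{dominating}
Every oclique of order at least 15 whose underlying graph is a plane triangulation has a dominating vertex.
\end{lemma}

This lemma implies the theorem. Given a planar oclique of order at least 15, add arcs to obtain a triangulation. The result is an oclique, so it has a dominating vertex $v$, with seven in-neighbors and seven out-neighbors. If an added arc were incident with $v$, reversing it would give a planar oclique with a $\{v\}$-clique of size 8. So $v$ is dominating in the original graph.

For the rest of the section, let $G$ be a counterexample to Lemma~\ref{dominating}, of order $n\ge15$. The next four lemmas show that $G$ has no separating triangle.

\begin{lemma}\label{two}
Every vertex of $G$ has at least two non-neighbors.
\end{lemma}

\begin{proof}
Suppose $u$ is the only non-neighbor of $x$. By Lemma~\ref{seven}, and up to reversing all arcs, $N^+(x)$ carries a copy of $\OO$ and $|N^-(x)|\ge6$. Let $w$ be the center of this copy, and list its other vertices $c_1,\dots,c_6$ as common neighbors of the ends of the edge $xw$. Its two 2-dipaths are then $c_1c_2c_3$ and $c_4c_5c_6$.

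The vertex $u$ is close to at most four of the $c_i$, so it is adjacent to $w$. By symmetry, it agrees on $w$ with $c_1,c_2,c_3$, and so is close to all three. Hence $u$ lies in $R_i$ for some $i\in\{1,2\}$, and the triangle $wc_ic_{i+1}$ separates it from $x$. Thus $u$ has no neighbor in $N^-(x)$, contrary to Lemma~\ref{five}.
\end{proof}

We will twice use the fact that deleting one vertex from $\OO$ leaves no component with fewer than three vertices.

\begin{lemma}\label{three-four}
No vertex of degree 3 is adjacent to a vertex of degree 4.
\end{lemma}

\begin{proof}
Suppose $N(u)=\{x,y,z\}$ and $N(z)=\{u,x,y,t\}$. Then $xy$ is an edge, and $u,z,t$ belong to $C=N(x)\cap N(y)$. Every vertex outside $C\cup\{x,y\}$ sees $u$ through $x$ or through $y$; let $X$ and $Y$ be the respective sets of such vertices. They are the sets of non-neighbors of $y$ and of $x$, so $|X|,|Y|\ge2$.

Let $C_i$ consist of the vertices of $C$ that disagree with $u$ on exactly $i$ of $x,y$, so that $u\in C_0$. Lemma~\ref{regions}(c) gives $|C_0|\le3$. No two vertices of $K=X\cup Y\cup C_2$ disagree on $x$ or on $y$, so $K$ is an $\{x,y\}$-clique. Therefore
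\[
|K|\le7\qquad\text{and}\qquad |K|+|C_1|\ge n-2-3\ge10 .
\]

Call $w\in C_1$ \textit{inner} if the triangle $xyw$ has vertices of $C_1$ on both sides. All but two vertices of $C_1$ are inner. An inner vertex $w$ has the following properties.
\begin{enumerate}[(i)]
\item If $K$ meets both sides of $xyw$, then $K\subseteq N(w)$. Otherwise, one of $X,Y$ consists of neighbors of $w$ that agree on $w$.
\item If $K$ lies on one side of $xyw$ and $X\subseteq N(w)$, then all but at most one of the vertices of $X$ have no neighbor outside $X\cup\{x,w\}$. The same holds with $Y,y$ in place of $X,x$.
\end{enumerate}
The first part of (i) holds because $K$ is an $\{x,y\}$-clique. For the second, take a vertex of $C_1$ on the side not containing $K$. It agrees with all of $X$ on $x$ or with all of $Y$ on $y$, so it sees that set through $w$. For (ii), Lemma~\ref{regions}(d) gives $x'\in X$ such that $xwx'$ separates $X\setminus\{x'\}$ from $y$, and every vertex separated from $y$ belongs to $X$.

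Suppose $|C_1|=3$, and let $w$ be its inner vertex. Then $K$ carries a copy of $\OO$, which is connected and so lies on one side of $xyw$. By (i), we may assume that the vertices of $X$ are neighbors of $w$ that agree on $w$. They also agree on $x$, so $|X|\le3$. By (ii), deleting a suitable vertex of $X$ from $\OO$ cuts off the other one or two, which is impossible.

So there are two inner vertices $w,w'$. They are not both adjacent to all of $X$, since $\{x,w,w'\}$ and $X\cup\{y\}$ would give a $K_{3,3}$. The same goes for $Y$. By (i), we may therefore assume that $X\subseteq N(w)$ and $Y\subseteq N(w')$, and $K$ lies on one side of each of $xyw$ and $xyw'$. By (ii), some vertex of $X$ and some vertex of $Y$ have their closed neighborhoods in the disjoint sets $X\cup\{x,w\}$ and $Y\cup\{y,w'\}$. They do not see each other, a contradiction.
\end{proof}

\begin{lemma}\label{triangles}
Every triangle of $G$ has a side with at most one vertex. In particular, adjacent vertices have at most four common neighbors.
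\end{lemma}

\begin{proof}
The second statement follows from the first by considering the middle one of five common neighbors.

Suppose the triangle $xyz$ has vertex sets $L,L'$ on its sides, each of size at least 2. Vertices on opposite sides see each other through $x$, $y$ or $z$. If a vertex has only one neighbor on the triangle, that neighbor is adjacent to the whole opposite side. If this happened on both sides, the two neighbors would coincide and be dominating. So we may assume that every vertex of $L$ has at least two neighbors on the triangle.

We make one observation, which applies equally to the edges $xy$ and $xz$. Consider a side in which every non-neighbor of $x$ is adjacent to both $y$ and $z$. Let $b_1,\dots,b_m$ be the common neighbors of $y,z$ in that side, numbered away from $x$. The only vertices separated from $x$ by $yzb_1$ are $b_2,\dots,b_m$. As $G$ is a triangulation, $b_1\dots b_m$ is a path, $b_m$ has degree 3 if $m\ge2$, and $b_{m-1}$ has degree 4 if $m\ge3$. By Lemma~\ref{three-four},
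\begin{equation}\label{chain}
m\le2,\quad\text{and if $m=2$ then } N(b_2)=\{y,z,b_1\}.
\end{equation}

\noindent\textbf{\textit{Case 1:}} none of $x,y,z$ is adjacent to all of $L$.

Then every vertex of $L'$ also has at least two neighbors on the triangle, so \eqref{chain} applies to all three edges on both sides. Since $|L|+|L'|\ge12$, each side consists of three disjoint pairs, one for each edge. Let $a,b,c\in L$ be the vertices of degree 3 belonging to $xy,yz,zx$, and let $a'\in L'$ be the one belonging to $xy$. Both $a$ and $a'$ see $b$ through $y$ and $c$ through $x$. So they agree on $x$ and $y$, their only common neighbors, a contradiction.

\medskip

\noindent\textbf{\textit{Case 2:}} one of them, say $x$, is adjacent to all of $L$.

Let $t\in L$ form a face with $y,z$. By \eqref{chain}, the rest of $L$ consists of at most one vertex $a$ with $N(a)=\{x,y,t\}$ and at most one vertex $c$ with $N(c)=\{x,z,t\}$. One of them exists since $|L|\ge2$, and then both do, as $t$ cannot have degree 4.

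Every non-neighbor of $x$ lies in $L'$ and sees $a$ through $y$ and $c$ through $z$. By \eqref{chain} and Lemma~\ref{two}, the vertices $y,z$ have exactly two common neighbors $b_1,b_2$ in $L'$, and these are the non-neighbors of $x$. The set $W=L'\setminus\{b_1,b_2\}$ thus consists of $n-8\ge7$ neighbors of $x$. None of them is adjacent to $b_2$, or to both $y$ and $z$.

If $a$ and $c$ agree on $x$, then every vertex of $W$ must see them through $x$. This contradicts Lemma~\ref{five} for $x$ and $b_2$. Otherwise, every vertex of $W$ agrees on $x$ with $a$ or with $c$. Those of the first kind see $a$ through $y$, and those of the second see $c$ through $z$. By Lemma~\ref{regions}(c), there are at most three of each kind, again a contradiction.
\end{proof}

\begin{lemma}\label{no three}
The graph $G$ has no vertex of degree 3.
\end{lemma}

\begin{proof}
Suppose $N(u)=S=\{x,y,z\}$. No other vertex $t$ is adjacent to all of $S$, since Lemma~\ref{triangles} applied to $xyt$, $yzt$ and $zxt$ would give $n\le8$. The common neighbors of $x,y$ are, in order, $u$, $z$, a vertex $a$, and possibly a vertex $a'$, which has $N(a')=\{x,y,a\}$ by Lemma~\ref{triangles}. Define $b,b'$ for $yz$ and $c,c'$ for $zx$ in the same way. Let $\sigma$ be the number of $a',b',c'$ that exist.

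Call a vertex \textit{positive} at $x$ if it disagrees with $u$ on $x$, and similarly for $y$ and $z$. Every non-neighbor of $u$ is positive at some vertex of $S$. Let $X,Y,Z$ be the sets of vertices whose only neighbor in $S$ is $x,y,z$, respectively. Each of these vertices is positive at that neighbor, so $K=X\cup Y\cup Z$ is an $S$-clique. Hence
\[
7\ge|K|=n-7-\sigma\ge8-\sigma ,
\]
and $\sigma\ge1$. Moreover,
\begin{equation}\label{fan}
\text{if $a'$ is positive at $x$, then } X\cup Z\subseteq N(a),\quad |X\cup Z|\le3,\quad |X|\le2 .
\end{equation}
Indeed, $a'$ then sees $X\cup Z$ through $a$, so these vertices agree on $a$. Lemma~\ref{regions}(c), with $S$ contracted, gives the first bound. The second holds because $x,a$ have the further common neighbors $y,a'$. The statements obtained from \eqref{fan} by permuting $x,y,z$ hold as well. Note also that any two of $a',b',c'$ have just one common neighbor, which lies in $S$, and they disagree on it.

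If $\sigma=3$, we may assume that $a'$ is positive at $x$. Then $c'$ is positive at $z$, and so $b'$ is positive at $y$. By \eqref{fan}, each of $X\cup Z$, $Z\cup Y$, $Y\cup X$ has at most three vertices, so $|K|\le4$, a contradiction.

If $\sigma=2$, we may assume that $a',c'$ exist and that $a'$ is the one positive at $x$. Then $c'$ is positive at $z$, so $|K|=|X|+|Y\cup Z|\le5$, a contradiction.

So $\sigma=1$, and $K$ carries a copy of $\OO$. We may assume that $a'$ exists and is positive at $x$. Since $c$ is not adjacent to $y$, the set $Y\cup\{c\}$ is an $S$-clique. Thus $|Y|\le6$, and $F=X\cup Z$ is non-empty. Contract $xz$ to a vertex $s$, keeping the edge $xy$. The vertices of $F$ are common neighbors of $s,a$, and they lie on the side of $say$ not containing $a'$. By Lemma~\ref{regions}(d), for some $f\in F$ the triangle $saf$ separates $F\setminus\{f\}$ from $y$, and hence from $Y$. Deleting $f$ from $\OO$ cannot cut off just one or two vertices, so $F=\{f\}$ and $|Y|=6$.

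Now $Y\cup\{f\}$ and $Y\cup\{c\}$ both carry copies of $\OO$. A center in $Y$ would have five common neighbors with $y$, contrary to Lemma~\ref{triangles}. So $f$, $c$ and $y$ are each adjacent to all of $Y$, which gives a $K_{3,3}$.
\end{proof}

By Lemmas~\ref{triangles} and~\ref{no three}, $G$ has no separating triangle. Consequently, adjacent vertices have exactly two common neighbors, and every neighborhood $N(v)$ induces a cycle of length at least 4.

\begin{lemma}\label{pair}
The graph $G$ has a dominating pair of non-adjacent vertices with at least three common neighbors.
\end{lemma}

\begin{proof}
We first find a vertex of degree 4. Let $M$ be the set of non-neighbors of any vertex $v$. Each vertex of $M$ has a neighbor in $N(v)$, so no cycle of $G[M]$ separates a vertex from $v$. Hence $G[M]$ is chordal and has no $K_4$. A simplicial vertex $r$ of $G[M]$ thus has at most two neighbors in $M$, and they are adjacent if there are two. If $r$ has degree at least 5, the cycle on $N(r)$ contains a path $w_1w_2w_3$ inside $N(v)$. Then the cycle on $N(w_2)$ is $vw_1rw_3$, and $w_2$ has degree 4.

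So let $u$ have degree 4, with neighbors forming the cycle $abcd$. We are done if $\{a,c\}$ or $\{b,d\}$ is dominating. Otherwise, take $t\notin N[a]\cup N[c]$ and $t'\notin N[b]\cup N[d]$. Both see $u$, so we may assume that $tb$ and $t'a$ are edges. Extend $bt$ by a shortest path to $d$, and $at'$ by a shortest path to $c$. The two resulting paths have length at most 3 and run on the side of $abcd$ not containing $u$, so they share an internal vertex $w$. This vertex has a neighbor in each of $\{a,c\}$ and $\{b,d\}$, so it is neither $t$ nor $t'$. The paths are therefore $btwd$ and $at'wc$, and $w$ is the unique common neighbor of $c,d$ other than $u$.

Keep one of these paths, and repeat the argument with any other choice of $t$ or $t'$. It shows that every vertex outside $N[a]\cup N[c]$, and every vertex outside $N[b]\cup N[d]$, is adjacent to $w$. It also shows that if $d$ has a neighbor outside $N[a]\cup N[c]$, then $w$ is adjacent to $b$.

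The vertex $w$ is not adjacent to both $a$ and $b$, since the ends of the edge $bw$ would have the common neighbors $a,c,t$. By symmetry, assume that $w$ is not adjacent to $b$. Then $N(d)=\{u,a,g,w,c\}$, where $g$ is the common neighbor of $a,d$ other than $u$, and so $g\in N[w]$. Any vertex outside $N[u]\cup N[w]$ is adjacent to both ends of an edge of $abcd$, and this edge is neither $cd$ nor $da$. Hence $\{b,w\}$ is dominating.

Two common neighbors of $b,w$ are $c$ and $t$. If $w$ is adjacent to $a$, then $a$ is a third. If not, the argument used for $g$ shows that the common neighbor of $b,c$ other than $u$ is a third.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{dominating}]
Let $k$ be the largest number of common neighbors of two vertices of $G$. If $k\le4$, take $x,y$ as in Lemma~\ref{pair}. If $k\ge5$, take $x,y$ with $k$ common neighbors; they are non-adjacent, and they form a dominating pair by Lemma~\ref{regions}(b). List all their common neighbors as $c_1,\dots,c_m$, where $m\ge3$. Let $X$ and $Y$ be the sets of remaining neighbors of $x$ and of $y$. Both are non-empty by Lemma~\ref{two}, and every vertex of $X$ is close to every vertex of $Y$.

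Call $c_i$ \textit{remote} if it is close to no vertex of $X\cup Y$. A remote vertex sees $X$ through $x$ and $Y$ through $y$. So the remote vertices agree on $x$ and on $y$, and there are at most three of them if $m\ge6$.

Since neighborhoods induce cycles, a region $R_i$ contains no vertex if $c_ic_{i+1}$ is an edge, and otherwise it meets both $X$ and $Y$. For the same reason, within any one region each $c_i$ has at most one neighbor in $X$ and at most one in $Y$. If two regions are non-empty, they share a boundary vertex $c_i$, and it is adjacent to all their vertices. Each then contains exactly two vertices. Three non-empty regions would thus force $m=3$ and $n=11$. Exactly two would give $m=n-6\ge9$ and at least $m-5\ge4$ remote vertices.

So only one region is non-empty, say $R_m$. The vertices of $X$ and $Y$ form induced paths $c_mx_1\dots x_pc_1$ and $c_my_1\dots y_qc_1$, where we may assume $p\le q$. We have $m+p+q\ge13$. Each $y_j$ has degree at least 4, so it has a neighbor in $X$, as do $c_m$ and $c_1$. Therefore
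\begin{equation}\label{cover}
q+2\le pk .
\end{equation}

\noindent\textbf{\textit{Case 1:}} $k\le4$.

Here $p+q\ge9$, so $q\ge5$, and \eqref{cover} gives $p\ge3$. Shortest paths from $x_1$ to $y_q$ and from $x_p$ to $y_1$ cross in $R_m$. As neither $x_1x_p$ nor $y_1y_q$ is an edge, they have the same middle vertex $z$. No vertex of $N(y)$ is adjacent to both $y_1$ and $y_q$, so $z\in X$. The cycle $yy_1zy_q$ separates $y_2,\dots,y_{q-1}$ from $x$, so their neighbor in $X$ is $z$. Thus $y$ and $z$ have at least five common neighbors, a contradiction.

\medskip

\noindent\textbf{\textit{Case 2:}} $m=k\ge5$.

The vertices $c_3,\dots,c_{m-2}$ are remote, so $m\le7$, and hence $q\ge3$. Since $c_3$ sees $X$ through $x$ and $Y$ through $y$, the set $X\cup Y$ is an $\{x,c_3,y\}$-clique. So $p+q\le7$ and $m\ge6$.

Each of $c_2,c_{m-1}$ is close to at most one vertex of $X$ and at most one of $Y$. So both agree with $c_3$ on $y$. If $p\ge2$, they also agree with $c_3$ on $x$, and $c_2,\dots,c_{m-1}$ contradict Lemma~\ref{regions}(c). Thus $p=1$, and \eqref{cover} gives $12-m\le q\le m-2$, so $m=7$. As $c_3,c_4,c_5$ already agree on $x$ and $y$, both $c_2$ and $c_6$ disagree with them on $x$. Then $c_2$ and $c_6$ agree on $x$ and on $y$, although they are not close. This is the final contradiction.
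\end{proof}

Theorem~\ref{main} follows. \hfill$\square$

\section{Conclusion}\label{sec conclusion}

The proof reduces Theorem~\ref{main} to the existence of a dominating vertex, and the threshold 15 in Lemma~\ref{dominating} cannot be lowered. To see this, join two non-adjacent vertices $x,y$ to all vertices of a directed 12-cycle. Split the cycle into four consecutive triples, and give each triple a different one of the four ways to orient the edges to $x$ and $y$. The result is a triangulated oclique of order 14 with no dominating vertex.

Our arguments use repeatedly that \textit{all} vertices see each other. Less is known about the relative oriented cliques of~\cite{NSS}, where this is required only of a chosen set of vertices. Das, Prabhu and Sen~\cite{DPS} bounded their size in planar graphs by 32. To our knowledge the following question, for which a positive answer is conjectured in~\cite{CDNRS}, remains open.

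\begin{question}
Does every set of vertices that pairwise see each other in a planar oriented graph have at most 15 elements?
\end{question}

\begin{thebibliography}{99}

\bibitem{BST} S.~Bandopadhyay, S.~Sen and S.~Taruni. Large planar $(n,m)$-cliques. arXiv:2409.05678.

\bibitem{BDS} J.~Bensmail, C.~Duffy and S.~Sen. Analogues of cliques for $(m,n)$-colored mixed graphs. {\em Graphs Combin.}, 33:735--750, 2017.

\bibitem{CDNRS} D.~Chakraborty, S.~Das, S.~Nandi, D.~Roy and S.~Sen. On clique numbers of colored mixed graphs. arXiv:2104.07416.

\bibitem{courcelle} B.~Courcelle. The monadic second order logic of graphs VI: on several representations of graphs by relational structures. {\em Discrete Appl. Math.}, 54:117--149, 1994.

\bibitem{DPS} S.~Das, S.~Prabhu and S.~Sen. A study on oriented relative clique number. {\em Discrete Math.}, 341:2049--2057, 2018.

\bibitem{GH} W.~Goddard and M.~A. Henning. Domination in planar graphs with small diameter. {\em J. Graph Theory}, 40:1--25, 2002.

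\bibitem{KM} W.~F. Klostermeyer and G.~MacGillivray. Analogues of cliques for oriented coloring. {\em Discuss. Math. Graph Theory}, 24:373--387, 2004.

\bibitem{NSS} A.~Nandy, S.~Sen and \'E.~Sopena. Outerplanar and planar oriented cliques. {\em J. Graph Theory}, 82:165--193, 2016. arXiv:1411.7192.

\bibitem{QHWF} J.~Qi, D.~Huang, W.~Wang and S.~Finbow. DP-coloring for planar graphs of diameter two. arXiv:1910.10312.

\bibitem{RS} A.~Raspaud and \'E.~Sopena. Good and semi-strong colorings of oriented planar graphs. {\em Inform. Process. Lett.}, 51:171--174, 1994.

\bibitem{sen} S.~Sen. Maximum order of a planar oclique is 15. In {\em IWOCA 2012}, Lecture Notes in Comput. Sci. 7643, pages 130--142. Springer, 2012.

\bibitem{seyffarth} K.~Seyffarth. Maximal planar graphs of diameter two. {\em J. Graph Theory}, 13:619--648, 1989.

\bibitem{sopena97} \'E.~Sopena. The chromatic number of oriented graphs. {\em J. Graph Theory}, 25:191--205, 1997.

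\bibitem{sopena02} \'E.~Sopena. There exist oriented planar graphs with oriented chromatic number at least sixteen. {\em Inform. Process. Lett.}, 81:309--312, 2002.

\end{thebibliography}

\end{document}
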